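\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\power}{\mathscr{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\SSH}{\mathsf{SSH}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\NSP}{\mathsf{NSP}}
\newcommand{\cNSP}{\mathsf{cNSP}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Narrow systems and Skolem hulls}
\author{Claude}
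\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambie-Hanson proved that the concrete narrow system property at a regular
cardinal $\kappa\geq\omega_2$ implies Shelah's Strong Hypothesis above $\kappa$.
We give a short proof from first principles. One lemma about traces of Skolem
hulls handles singular cardinals of every cofinality, and the pcf theorems used
in the original proof are not needed. We also shorten the proof of his companion
result that, consistently, every narrow system on every directed order has a
cofinal branch.
\end{abstract}

\maketitle

\section{Introduction}

Many consequences of large cardinals can be traced to compactness principles
that also make sense at small cardinals. A test case is Solovay's theorem
\cite{solovay} that the Singular Cardinals Hypothesis ($\SCH$) holds above a
strongly compact cardinal. By work of Viale \cite{viale_guessing} and Krueger
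\cite{krueger}, the same conclusion follows from the principle $\mathsf{ISP}$.
Whether it follows from the strong tree property, the combinatorial counterpart
of strong compactness, is an open problem; see \cite{adkisson} for a recent
account.

Lambie-Hanson \cite{lh} approached this problem through the narrow systems of
Magidor and Shelah \cite{magidor_shelah}. He isolated a two-cardinal narrow
system property, $\cNSP_\kappa$, which accompanies the strong tree property in
the known models. He then showed that it yields Shelah's Strong Hypothesis
($\SSH$), a strengthening of $\SCH$, above $\kappa$. Our main purpose is to give
a simpler proof of this result.

\begin{thma}[Lambie-Hanson]
Let $\kappa\geq\omega_2$ be regular, and assume $\cNSP_\kappa$. Then
$\pp(\mu)=\mu^+$ for every singular cardinal $\mu>\kappa$.
\end{thma}

The proof in \cite{lh} builds a narrow system from a covering matrix in the
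sense of Viale \cite{viale_pfa}. It relies on five results proved elsewhere:
\begin{enumerate}
  \item the construction of uniform, transitive covering matrices
  \cite{sharon_viale};
  \item a lemma of Lambie-Hanson and Stejskalov\'a \cite{lhs}, by which the
  traces of such a matrix on a small set stabilize;
  \item their theorem deriving $\cf(\prod\vec\mu,<^*)=\mu^+$ from a covering
  property of the matrix \cite{lhs};
  \item the theorem that $\pp(\mu)>\mu^+$ is witnessed by a product modulo the
  ideal of bounded sets \cite{shelah,matet};
  \item Shelah's analogue of Silver's theorem for pseudopowers \cite{shelah},
  which takes care of the uncountable cofinalities.
\end{enumerate}
We keep (2), for which we include a proof, and we keep Lambie-Hanson's system up
to a small change. The other four results are not used. Our matrix consists of
Skolem hulls, so its basic properties come from elementarity. In place of reduced
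products, we estimate the cofinality of $(\power_\mu\mu,\subseteq)$, which bounds
$\pp(\mu)$ directly; this removes (3) and (4). The main point is that, if each
hull has the earlier hulls as a parameter, then \emph{the stabilization lemma
also does the work of} (5): the uncountable cofinalities follow from it by two
applications of Fodor's lemma. The whole proof occupies Sections
\ref{hull_sec} and \ref{concrete_sec}, and it assumes only basic facts about
clubs, stationary sets and elementary submodels.

The second result of \cite{lh} concerns the narrow system property
$\NSP(\Lambda)$ for an arbitrary directed order $\Lambda$.

\begin{thmb}[Lambie-Hanson]
If the supercompact cardinals form a proper class, then some class forcing
extension satisfies $\NSP(\Lambda)$ for all directed partial orders $\Lambda$.
\end{thmb}

Its technical core is a branch preservation lemma, proved in \cite{lh} by three
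splitting claims and a binary tree of conditions. In Section \ref{branch_sec} we
replace these by one density argument, using a cardinal arithmetic hypothesis
that holds automatically in the application. Section \ref{global_sec} then
derives Theorem B along the original lines. These two sections are independent
of the proof of Theorem A.

\subsection{Notational conventions}
We write $\power_\kappa X$ for the family of subsets of $X$ of size less than
$\kappa$, ordered by inclusion, and $f[X]$ for the pointwise image of $X$ under
$f$. The least size of a cofinal subset of $\power_\mu\mu$ is denoted by
$\cov(\mu)$; in Shelah's notation it is $\cov(\mu,\mu,\mu,2)$. ``For large
$i<\theta$'' means ``for all $i$ in a final segment of $\theta$''. A poset is
$\mu$-closed if its decreasing sequences of length less than $\mu$ have lower
bounds. The letter $\chi$ denotes a sufficiently large regular cardinal.

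\section{A stabilization lemma}\label{hull_sec}

Let $\mu$ be a singular cardinal, let $\theta:=\cf(\mu)$, and let
$\lambda:=\mu^+$. Fix an increasing, continuous sequence of cardinals
$\vec\mu=\langle\mu_i\mid i<\theta\rangle$ with supremum $\mu$ and
$\mu_0\geq\theta$, and fix a well-order $\lhd$ of $H(\chi)$.

\begin{definition}\label{hull_def}
By recursion on $\beta<\lambda$, let $M(i,\beta)$, for $i<\theta$, be the Skolem
hull in $(H(\chi),\in,\lhd)$ of
\[
  \mu_i\cup\bigl\{\vec\mu,\ \beta,\
  \langle M(j,\alpha)\mid j<\theta,\ \alpha<\beta\rangle\bigr\}.
\]
\end{definition}

These hulls have the following properties.
\begin{enumerate}
  \item[(H1)] The sequence $\langle M(i,\beta)\mid i<\theta\rangle$ is increasing
  and continuous, its union includes $\beta$, and $|M(i,\beta)|=\mu_i$.
  \item[(H2)] If $y\in M(i,\beta)$ and $|y|\leq\mu_i$, then
  $y\subseteq M(i,\beta)$.
  \item[(H3)] If $\alpha\in M(i,\beta)\cap\beta$, then $M(i,\alpha)$ is both an
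  element and a subset of $M(i,\beta)$.
\end{enumerate}
Indeed, the union in (H1) includes $\mu$ and contains a map from $\mu$ onto
$\beta+1$. Property (H2) holds because $\mu_i+1\subseteq M(i,\beta)$. In (H3),
$M(i,\alpha)$ is definable from $i$, $\alpha$ and the last parameter, and (H2)
applies to it. By (H1) and (H3), if $\alpha\leq\beta$, then
$M(i,\alpha)\subseteq M(i,\beta)$ for large $i$.

We need the easiest case of Shelah's club guessing theorem \cite{shelah}, and we
recall its proof.

\begin{fact}\label{guess_fact}
Let $\rho$ be regular and uncountable, and let $\nu:=\rho^{++}$. There is a
family $\mc G$ of at most $\nu$ subsets of $\nu$, each of order type $\rho$, such
that every club in $\nu$ includes a member of $\mc G$.
\end{fact}

\begin{proof}
For each $\delta<\nu$ of cofinality $\rho$, fix a club $C_\delta\subseteq\delta$
of order type $\rho$. For a club $E\subseteq\nu$, let $\mc G(E)$ consist of the
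sets $C_\delta\cap E$ for which $\delta$ is a limit point of $E$. These have
order type $\rho$. If no $\mc G(E)$ works, we can build a decreasing sequence of
clubs $\langle E_\xi\mid\xi\leq\rho^+\rangle$ in which $E_{\xi+1}$ includes no
member of $\mc G(E_\xi)$. Take a limit point $\delta$ of $E_{\rho^+}$ of
cofinality $\rho$. Then $\langle C_\delta\cap E_\xi\mid\xi<\rho^+\rangle$ is
strictly decreasing, although $|C_\delta|=\rho$.
\end{proof}

The next lemma is the result of \cite{lhs} mentioned in the introduction, stated
for our hulls. The argument we give is modeled on the last step in the proof of
Shelah's $\aleph_{\omega_4}$ bound (see \cite{burke_magidor} or
\cite{golshani}). We claim no novelty for the statement or the method.

\begin{lemma}\label{stab_lemma}
For every $x\in\power_\mu\lambda$ there is $\gamma_x<\lambda$ such that, for each
$\beta<\lambda$,
\[
  x\cap M(i,\beta)\subseteq M(i,\gamma_x)\quad\text{for large }i<\theta.
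\]
\end{lemma}

\begin{proof}
For $s,t\subseteq\theta\times x$, write $s\subseteq^*t$ if
$s\setminus t\subseteq i\times x$ for some $i<\theta$. The sets
\[
  t(\beta):=\{(i,\xi)\in\theta\times x\mid\xi\in M(i,\beta)\}
  \qquad(\beta<\lambda)
\]
form a $\subseteq^*$-increasing sequence, and we must show that it has a
$\subseteq^*$-greatest term. For $s\subseteq\theta\times x$, let $r(s)$ be the
least $\beta<\lambda$ with $t(\beta)\not\subseteq^*s$, or $0$ if there is none.

Let $\rho:=(|x|+\theta)^+$, and take $\nu$ and $\mc G$ from
Fact~\ref{guess_fact}; note that $\nu<\mu$. Build a strictly increasing,
continuous sequence $\langle\beta_\eta\mid\eta\leq\nu\rangle$ in $\lambda$ such
that
\[
  \beta_{\eta+1}\geq r\Bigl(\bigcup_{\zeta\in c\cap\eta}t(\beta_\zeta)\Bigr)
  \quad\text{for all }\eta<\nu\text{ and }c\in\mc G.
\]
We show that $\gamma_x:=\beta_\nu$ works. Fix $i$ with $\mu_i\geq\nu$. Since
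$\cf(\gamma_x)=\nu$, (H2) implies that $M(i,\gamma_x)$ includes a club in
$\gamma_x$. Hence there is $c\in\mc G$ with $\beta_\zeta\in M(i,\gamma_x)$ for
all $\zeta\in c$. Let $s:=\bigcup_{\zeta\in c}t(\beta_\zeta)$. Applying (H3) at
each index $j\geq i$, we get $s\subseteq^*t(\gamma_x)$.

As $|s|<\rho$ and $c$ has order type $\rho$, there is $\eta\in c$ with
$s=\bigcup_{\zeta\in c\cap\eta}t(\beta_\zeta)$. For $\zeta\in c$ above $\eta$, we
have $\beta_\zeta\geq r(s)$, and therefore
$t(r(s))\subseteq^*t(\beta_\zeta)\subseteq s$. By the definition of $r(s)$, it
follows that $t(\beta)\subseteq^*s\subseteq^*t(\gamma_x)$ for every
$\beta<\lambda$.
\end{proof}

\section{Concrete systems and covering}\label{concrete_sec}

We first recall the hypothesis of Theorem A.

\begin{definition}[\cite{lh}]
Let $\kappa$ be regular and uncountable, and let $\lambda\geq\kappa$ be a
cardinal. A \emph{concrete $\power_\kappa\lambda$-system} assigns a nonempty
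family $S_x\subseteq\power(x)$ to each $x$ in a cofinal set
$A\subseteq\power_\kappa\lambda$, in such a way that, whenever $x\subseteq y$ are
in $A$, some $t\in S_y$ satisfies $t\cap x\in S_x$. It is \emph{narrow} if
$(\sup_{x\in A}|S_x|)^+<\kappa$. A set $b\subseteq\lambda$ is a \emph{cofinal
branch} if $b\cap x\in S_x$ for cofinally many $x\in A$. The principle
$\cNSP_\kappa$ says that, for all $\lambda\geq\kappa$, each narrow concrete
$\power_\kappa\lambda$-system has a cofinal branch.
\end{definition}

In the next two proofs we use the notation of Section~\ref{hull_sec} for the
given $\mu$. The first proof uses a variant of the system in \cite[\S2]{lh}.

\begin{theorem}\label{countable_thm}
Let $\kappa\geq\omega_2$ be regular, and assume $\cNSP_\kappa$. If $\mu>\kappa$
is a cardinal of countable cofinality, then $\cov(\mu)\leq\mu^+$.
\end{theorem}

\begin{proof}
Let $A$ be the set of $x\in\power_\kappa\lambda$ that have a largest element. For
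$x\in A$, put
\[
  S_x:=\{x\cap M(n,\gamma_x)\mid n<\omega\text{ and }\max(x)\in M(n,\gamma_x)\}.
\]
Lemma~\ref{stab_lemma}, with $\beta=\max(x)$, shows that
$x\cap M(n,\gamma_x)\in S_x$ for large $n$. If $x\subseteq y$ are in $A$, then
the lemma, applied to both $x$ and $y$, gives
$x\cap M(n,\gamma_y)=x\cap M(n,\gamma_x)$ for large $n$. So we have a concrete
system. Its levels are countable, so it is narrow and has a cofinal branch $b$.

Given $\alpha<\lambda$ and a countable $z\subseteq b$, choose $x\in A$ with
$z\cup\{\alpha\}\subseteq x$ and $b\cap x\in S_x$. Then $\alpha\leq\max(x)\in b$,
and $z\subseteq M(n,\gamma_x)$ for some $n$. Thus $|b|=\lambda$, and each
countable subset of $b$ is included in one of our hulls.

The same is true of each $y\in\power_\mu b$. Otherwise, pick
$\xi_n\in y\setminus M(n,\gamma_y)$ for every $n<\omega$, and find $m$ and
$\beta$ with $\{\xi_n\mid n<\omega\}\subseteq M(m,\beta)$. For large $n$ we then
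have $\xi_n\in y\cap M(n,\beta)\subseteq M(n,\gamma_y)$, a contradiction.

Consequently, if $b'\subseteq b$ has size $\mu$, then the sets
$b'\cap M(n,\beta)$, for $n<\omega$ and $\beta<\lambda$, are cofinal in
$\power_\mu b'$.
\end{proof}

We turn to uncountable cofinalities, where no compactness is needed. Results of
the following type are due to Shelah \cite{shelah}, and the use of Fodor's lemma
goes back to the elementary proof of Silver's theorem \cite{baumgartner_prikry}.
Claim~\ref{capture_claim} is a form of Shelah's theorem that
$\prod_{i<\theta}\mu_i^+$ has cofinality $\mu^+$ modulo the nonstationary ideal.
Here it comes straight from Lemma~\ref{stab_lemma}.

\begin{theorem}\label{uncountable_thm}
Let $\mu$ be a singular cardinal of uncountable cofinality. If
$\cov(\sigma)\leq\sigma^+$ for stationarily many cardinals $\sigma<\mu$, then
$\cov(\mu)\leq\mu^+$.
\end{theorem}

\begin{proof}
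Fix $x\in\power_\mu\mu$. It is enough to find $j<\theta$ and $\beta<\lambda$ with
$x\subseteq M(j,\beta)$.

The set $T$ of nonzero limit ordinals $i<\theta$ with $|x|<\mu_i$ and
$\cov(\mu_i)\leq\mu_i^+$ is stationary. For $i\in T$, let
$Y_i:\mu_i^+\to\power_{\mu_i}\mu_i$ be the $\lhd$-least function with cofinal
range. It is definable from $\mu_i$, so it belongs to $M(i,\beta)$ for every
$\beta$. Choose $g(i)<\mu_i^+$ such that $y_i:=Y_i(g(i))$ includes $x\cap\mu_i$,
and choose a surjection $e_i:\mu_i\to g(i)+1$. For each $j<\theta$, the set
\[
  z_j:=\bigcup\{e_i[\mu_j]\mid i\in T,\ i>j\}
\]
has size at most $\mu_j$. Let $\beta:=\sup_{j<\theta}\gamma_{z_j}<\lambda$. By
Lemma~\ref{stab_lemma}, for each $j<\theta$,
\begin{equation}\label{stable_eq}
  z_j\cap M(i,\beta+1)\subseteq M(i,\gamma_{z_j})\subseteq M(i,\beta)
  \quad\text{for large }i.
\end{equation}

\begin{claim}\label{capture_claim}
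The set of $i\in T$ with $g(i)\notin M(i,\beta)$ is nonstationary.
\end{claim}

\begin{proof}
For such an $i$, let $\delta_i$ be the least ordinal not in $M(i,\beta)$. By
(H3), $M(i,\beta)\in M(i,\beta+1)$, so $\delta_i\in M(i,\beta+1)$. Also
$\delta_i\leq g(i)$, so $\delta_i$ is in the range of $e_i$. Since
$\mu_i=\sup_{j<i}\mu_j$, we get $\delta_i\in z_j$ for some $j<i$. If there were
stationarily many such $i$, Fodor's lemma would give one $j$ that serves for
unboundedly many of them, contrary to \eqref{stable_eq}.
\end{proof}

Hence $y_i\in M(i,\beta)$ for stationarily many $i\in T$. For each of these,
continuity gives $j<i$ with $y_i\in M(j,\beta)$ and $|y_i|\leq\mu_j$. By (H2),
$x\cap\mu_i\subseteq y_i\subseteq M(j,\beta)$. By Fodor's lemma, one $j$ serves
for unboundedly many $i$, and then $x\subseteq M(j,\beta)$.
\end{proof}

Recall that $\pp(\mu)$ is the supremum of the cofinalities $\cf(\prod a/U)$,
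where $a$ is a set of $\cf(\mu)$ regular cardinals that is cofinal in $\mu$, and
$U$ is an ultrafilter on $a$ containing no bounded subset of $\mu$.

\begin{proof}[Proof of Theorem A]
Let $\mu>\kappa$ be singular. If $\cf(\mu)=\omega$, then $\cov(\mu)\leq\mu^+$ by
Theorem~\ref{countable_thm}. If $\cf(\mu)>\omega$, then the cardinals of
countable cofinality between $\kappa$ and $\mu$ form a stationary subset of
$\mu$, so Theorems \ref{countable_thm} and \ref{uncountable_thm} give the same
bound.

It remains to recall why $\mu^+\leq\pp(\mu)\leq\cov(\mu)$. Fix $a$ and $U$ as
above. For $y\in\power_\mu\mu$, define $h_y\in\prod a$ by
$h_y(\sigma):=\sup(y\cap\sigma)$ if $\sigma>|y|$, and $h_y(\sigma):=0$ otherwise.
Any $f\in\prod a$ whose range is included in $y$ is eventually at most $h_y$.
Letting $y$ run through a cofinal subset of $\power_\mu\mu$, we obtain
$\cf(\prod a/U)\leq\cov(\mu)$. On the other hand, any functions
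$f_\xi\in\prod a$ $(\xi<\mu)$ are each eventually below the function given, for
$\sigma>|a|$, by
$\sigma\mapsto\sup\{f_\xi(\sigma)+1\mid\xi<\sup(a\cap\sigma)\}<\sigma$. So
$\cf(\prod a/U)>\mu$.
\end{proof}

The instance of $\SCH$ at a singular strong limit $\mu>\kappa$ can be read off as
well, since $2^\mu=\mu^{\cf(\mu)}\leq\cov(\mu)\cdot2^{<\mu}=\mu^+$.

\section{A branch lemma}\label{branch_sec}

We now prepare for Theorem B. As in \cite{lh}, directed orders are assumed to
have no maximal element, the other case being trivial. An order is
\emph{$\kappa$-directed} if its subsets of size less than $\kappa$ have upper
bounds.

\begin{definition}[\cite{lh}]\label{system_def}
Let $\Lambda$ be a directed partial order. A \emph{$\Lambda$-system} $\mc S$
consists of a set $S$, partitioned into nonempty \emph{levels} $S_u$
$(u\in\Lambda)$, and a nonempty set $\mc R$ of transitive relations on $S$. We
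write $\ell(x)=u$ for $x\in S_u$ and $x<_Ry$ for $(x,y)\in R$, and we require:
\begin{enumerate}
  \item if $R\in\mc R$ and $x<_Ry$, then $\ell(x)<\ell(y)$;
  \item if $R\in\mc R$, $x,y<_Rz$ and $\ell(x)\leq\ell(y)$, then $x\leq_Ry$;
  \item if $u<v$, then $x<_Ry$ for some $x\in S_u$, $y\in S_v$ and $R\in\mc R$.
\end{enumerate}
The \emph{width} of $\mc S$ is the least cardinal $\theta$ bounding $|\mc R|$ and
all $|S_u|$, and $\mc S$ is \emph{narrow} if $\Lambda$ is $\theta^{++}$-directed.
Two nodes are \emph{$R$-compatible} if they have a common $\leq_R$-upper bound. A
\emph{branch} (through $R\in\mc R$) is a set of pairwise $R$-compatible nodes. It
is \emph{cofinal} if it meets $S_u$ for cofinally many $u$. Finally,
$\NSP(\Lambda)$ says that each narrow $\Lambda$-system has a cofinal branch.
\end{definition}

By (1) and (2), if $x$ and $y$ are $R$-compatible and $\ell(x)\leq\ell(y)$, then
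$x\leq_Ry$.

The following lemma takes the place of the preservation lemma of
\cite[\S5]{lh}, which descends from work of Sinapova \cite{sinapova}. That lemma
has no arithmetic hypothesis, but the version below is all that Theorem B
requires.

\begin{lemma}\label{branch_lemma}
Let $\mu=\mu^{<\mu}$ be uncountable, let $\Lambda$ be $\mu^+$-directed, and let
$\mc S$ be a $\Lambda$-system of width less than $\mu$. Suppose that, in some
extension by a $\mu$-closed poset $\P$, there are fewer than $\mu$ branches whose
union meets every level of $\mc S$. Then $\mc S$ has a cofinal branch in the
ground model.
\end{lemma}

\begin{proof}
Suppose that it has none. Passing below a condition, fix $\theta<\mu$, relations
$R_i\in\mc R$ and names $\dot b_i$ $(i<\theta)$ such that $\dot b_i$ is forced to
be a branch through $R_i$ and $\bigcup_{i<\theta}\dot b_i$ is forced to meet
every level. Take $N\prec H(\chi)$ of size $\mu$ that contains all of these
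objects and satisfies ${}^{<\mu}N\subseteq N$. Let $v\in\Lambda$ be an upper
bound of $N\cap\Lambda$.

We claim that, for all $i<\theta$ and $z\in S_v$, each $p\in\P\cap N$ has an
extension in $N$ that forces $z\notin\dot b_i$. Consider
\[
  b:=\{x\in S\mid\text{some }q\leq p\text{ forces }x\in\dot b_i\}\in N.
\]
If $z\notin b$, then $p$ itself works. If $z\in b$, then for every
$u\in N\cap\Lambda$ there is $x\in b$ with $\ell(x)\geq u$. By elementarity, this
holds for every $u\in\Lambda$. So $b$ is not a branch, and there are two
$R_i$-incompatible nodes in $b\cap N$. One of them, say $x$, fails to satisfy
$x\leq_{R_i}z$. As $\ell(x)\leq v$, this $x$ is $R_i$-incompatible with $z$. By
elementarity, some $q\leq p$ in $N$ forces $x\in\dot b_i$, and hence forces
$z\notin\dot b_i$.

There are fewer than $\mu$ pairs $(i,z)$, and $\P\cap N$ is $\mu$-closed. Thus a
single condition forces that no $\dot b_i$ meets $S_v$, a contradiction.
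\end{proof}

\section{The global result}\label{global_sec}

The remaining steps follow \cite[\S6]{lh}. We use standard facts about iterated
forcing and lifting embeddings \cite{cummings}, including the absorption property
of the L\'evy collapse.

\begin{fact}[{\cite{magidor}; see \cite[\S14]{cummings}}]\label{absorb_fact}
Let $\mu<\kappa<\kappa'$, with $\mu$ regular and $\kappa'$ inaccessible, and let
$\R:=\Coll(\mu,[\kappa,\kappa'))$. If $\Q$ is $\mu$-closed and $|\Q|<\kappa'$,
then $\Q\times\R$ is forcing equivalent to $\R$.
\end{fact}

\begin{proposition}\label{collapse_prop}
Let $\mu$ be regular and uncountable, let $\kappa>\mu$ be supercompact, and let
$G$ be generic for $\Coll(\mu,{<}\kappa)$. Let $H$ be generic over $V[G]$ for a
$\kappa$-directed closed poset $\Q\in V[G]$. Then, in $W:=V[G][H]$, every system
of width less than $\mu$ on a $\kappa$-directed order has a cofinal branch.
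\end{proposition}

\begin{proof}
In $W$ we have $\kappa=\mu^+$. We also have $\mu^{<\mu}=\mu$ there, since no
sequences of ordinals of length less than $\mu$ were added and
$(\mu^{<\mu})^V<\kappa$. Let $\mc S$ be a $\Lambda$-system as in the statement.
We may assume that the underlying sets of $\Q$ and $\Lambda$ are subsets of a
cardinal $\delta>\kappa$. Let $j:V\to M$ witness that $\kappa$ is
$\delta$-supercompact, so that $\Q\in M[G]$.

Let $K$ be generic over $W$ for $\Coll(\mu,[\kappa,j(\kappa)))$. By
Fact~\ref{absorb_fact} in $M[G]$, the embedding lifts to $j:V[G]\to M[G][H][K]$.
In the target model, $j[H]$ is a directed subset of $j(\Q)$ of size less than
$j(\kappa)$, so it has a lower bound. Forcing with $j(\Q)$ below that bound, we
lift $j$ to $W$. Since $M[G][H][K]$ is closed under sequences of length less than
$\mu$ in $W[K]$, the two-step forcing over $W$ is $\mu$-closed.

The set $j[\Lambda]$ lies in the final target model and has size less than
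$j(\kappa)$ there, so it has a strict upper bound $v\in j(\Lambda)$. For
$R\in\mc R$ and $y$ on level $v$ of $j(\mc S)$, let
\[
  b_{y,R}:=\{x\in S\mid j(x)<_{j(R)}y\}.
\]
By elementarity, this is a branch through $R$. There are fewer than $\mu$ such
branches, because $j$ fixes the width of $\mc S$. Moreover, $j(\mc R)=j[\mc R]$
and $j(S_u)=j[S_u]$ for each $u\in\Lambda$. Clause (3) of
Definition~\ref{system_def}, applied to $j(u)<v$, therefore shows that some
$b_{y,R}$ meets $S_u$. Now apply Lemma~\ref{branch_lemma} in $W$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A system of finite width $n$ has a cofinal branch in $\ZFC$. To see this, write
$S_v=\{y_{v,k}\mid k<n\}$, and take an ultrafilter $U$ on $\Lambda$ containing
$\{v\mid v>u\}$ for every $u$. The finitely many sets
\[
  \bigl\{x\in S\mid\{v\mid x<_Ry_{v,k}\}\in U\bigr\}\qquad(k<n,\ R\in\mc R)
\]
are branches, and their union meets every level. As $\Lambda$ is directed, one of
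them is cofinal.

For infinite widths, define a full-support iteration
$\langle\P_\eta\mid\eta\in\mathrm{On}\rangle$ as follows. Let $\kappa_\eta$ be
the least supercompact cardinal above $|\P_\eta|$ and $\eta$. It remains
supercompact in $V^{\P_\eta}$. At stage $\eta$, force with
$\Coll(\aleph_{\eta+1},{<}\kappa_\eta)$ as computed in that model. For
$\zeta>\eta$, the quotient $\P_\zeta/\P_\eta$ is $\aleph_{\eta+1}$-directed
closed in $V^{\P_\eta}$. As usual for increasingly closed iterations, the class
extension $\bigcup_\eta V^{\P_\eta}$ satisfies $\ZFC$. Its $\aleph_{\eta+1}$ is
that of $V^{\P_\eta}$, and its $\aleph_{\eta+2}$ is $\kappa_\eta$.

In this extension, let $\mc S$ be a narrow $\Lambda$-system of width
$\aleph_\eta$. Choose $\zeta>\eta$ with $\mc S,\Lambda\in V^{\P_\zeta}$. There,
too, $\mc S$ has width $\aleph_\eta$ and $\Lambda$ is $\kappa_\eta$-directed.
Proposition~\ref{collapse_prop}, applied over $V^{\P_\eta}$ with
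$\Q=\P_\zeta/\P_{\eta+1}$, gives a cofinal branch in $V^{\P_\zeta}$. It remains a
cofinal branch in the full extension.
\end{proof}

We end with a question. The proof of Theorem A uses its hypothesis only to obtain
the set $b$ in Theorem~\ref{countable_thm}. To derive $\SSH$ from the strong tree
property, it would therefore suffice to answer positively the following variant
of questions in \cite{lh} and \cite{adkisson}.

\begin{question}
Assume the strong tree property at a regular $\kappa\geq\omega_2$, and let
$\mu>\kappa$ be a cardinal of countable cofinality. Is there an unbounded
$b\subseteq\mu^+$ each of whose countable subsets is included in one of the hulls
$M(n,\beta)$?
\end{question}

\end{document}
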